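# Non-Markovian Otto Cycle: Enhancement at Arbitrary Coupling and Efficiencies Beyond the Carnot Bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** We treat the harmonic Otto cycle with Fano-Anderson baths analytically, defining work and heat through the effective Hamiltonian of minimal dissipation. Picatoste, Colla and Breuer found numerically that a Lorentzian peak between the two working frequencies improves this cycle, and asked whether the Carnot efficiency can be surpassed. In the narrow-band limit we prove the improvement for every coupling strength and spectral width, and show that the Carnot bound holds. Outside this limit the bound can fail. For general spectral densities we determine the maximal efficiency to first order in the coupling, which gives an explicit criterion for surpassing Carnot. Two identical Lorentzian baths can meet it at low temperature and arbitrarily weak coupling. A family of Ohmic baths yields any work output at any efficiency below one, even at equal temperatures. This does not give an external agent a super-Carnot engine, because the effective Hamiltonian misses the cost of decoupling.

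## I. Introduction

In a quantum heat engine, the energy stored in the coupling to the baths can rival the work delivered. Beyond the Born-Markov regime the performance therefore depends on how work and heat are defined, and several definitions are in use. A closed cycle is a natural test for any of them, since the entropy and internal energy of the system drop out of the balance.

For two definitions the outcome is known. If heat is the energy lost by the bath [1], the Carnot bound holds, and switching off the interaction has a cost that degrades the Otto cycle [2–4]. If the bare system Hamiltonian is used, the second law can appear to fail [5,6], and the heat must be corrected for non-Gibbsian steady states [7]. Using the bare Hamiltonian, Wu and An [8] recently found that the output of a harmonic Otto engine peaks at the threshold for a system-bath bound state.

A third definition, due to Colla and Breuer [9], uses the canonical Hamiltonian [10] of the exact master equation. A related approach is that of Huang and Zhang [11]. Picatoste, Colla and Breuer [12] applied this definition to the Otto cycle with Lorentzian baths. Their simulations, supported by a weak-coupling approximation, show increased work and efficiency when the spectral peak lies between the working frequencies. They left open whether the Carnot efficiency can be surpassed.

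Later work identified the steady state with the mean-force state, formulated a second law with a time-dependent renormalized temperature [13], and compared the effective Hamiltonian with that of mean force [13,14]. This does not decide the question, because the Carnot bound refers to the actual bath temperatures. Nor does the steady state alone decide it. The bath exchanges work with the system during relaxation, and we shall see that this enters at the same order.

Here we prove the enhancement of Ref. [12] nonperturbatively, in the limit of a spectral band that is narrow compared with its central frequency. We then answer the open question affirmatively, with a criterion for when the Carnot efficiency is exceeded.

Section II reduces each contact with a bath to three numbers. Section III treats Lorentzian baths at arbitrary coupling, general baths at weak coupling, and an exactly solvable Ohmic family, and then examines the energy balance. Section IV concludes, and the limits are justified in the appendices. All results are analytical.

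## II. Theory

### A. Work and heat at strong coupling

We set $\hbar=k_B=1$. The reduced state obeys an exact time-local equation $\dot\rho_S=-i[K_S(t),\rho_S]+\mathcal D_t[\rho_S]$. The principle of minimal dissipation fixes $K_S$ by requiring traceless Lindblad operators in $\mathcal D_t$ [9,10]. The internal energy is $\mathrm{Tr}\{K_S\rho_S\}$, and the work and heat received are

$$W_S=\int dt\,\mathrm{Tr}\{\dot K_S\rho_S\},\qquad Q_S=\int dt\,\mathrm{Tr}\{K_S\dot\rho_S\}.\tag{1}$$

Work and heat have this meaning everywhere except in Sec. III D.

### B. Microscopic model and exact heat

The Fano-Anderson Hamiltonian is

$$H=\omega_0a^\dagger a+\sum_k\omega_kb_k^\dagger b_k+H_I,\qquad H_I=\sum_k\big(g_ka^\dagger b_k+\text{h.c.}\big),\tag{2}$$

with spectral density $J(\omega)=\sum_k|g_k|^2\delta(\omega-\omega_k)$. In the continuum limit we take $J$ to be *regular*: nonnegative, integrable, Lipschitz continuous on $\mathbb R$, and zero for $\omega\le0$.

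A *contact* starts from a product state, with the bath in equilibrium at $T=1/\beta$, and lasts infinitely long. We write

$$x=\omega-\omega_0,\quad N(\omega)=\frac1{e^{\beta\omega}-1},\quad N_0=N(\omega_0),\quad f=N-N_0,\quad c=N_0(N_0+1).\tag{3}$$

Then $N'(\omega_0)=-\beta c$, and $JN$ is bounded and integrable. Functions of $\omega$ are also regarded as functions of $x$.

For a spectral function $\varphi$ and a function $F$ of $t>0$, define

$$\mathcal K_\varphi(t)=\int dx\,\varphi(x)e^{-ixt},\qquad \hat F(z)=\int_0^\infty dt\,F(t)e^{izt},\quad \Im z\ge0.\tag{4}$$

On the real axis,

$$\hat{\mathcal K}_\varphi(x)=\pi\varphi(x)+i\,\mathrm{p.v.}\!\int dx'\frac{\varphi(x')}{x-x'}.\tag{5}$$

These maps are bounded on $L^2$, whose norm we denote by $\|\cdot\|$. If $\varphi$ is integrable with Lipschitz constant $L$, then $\hat{\mathcal K}_\varphi$ is continuous on the closed half-plane, and

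$$\sup|\hat{\mathcal K}_\varphi|\le C\,(L\|\varphi\|_1)^{1/2}.\tag{6}$$

The bound follows by splitting the integral (5) at $|x-x'|=(\|\varphi\|_1/L)^{1/2}$. Throughout, $C$ denotes a constant that may change from line to line.

The exact solution [12,15] is expressed through the rotating-frame Green function $u$,

$$\dot u=-\mathcal K_J*u,\qquad u(0)=1,\qquad \hat u(z)=\frac1{-iz+\hat{\mathcal K}_J(z)},\tag{7}$$

where $*$ is convolution on $[0,t]$. It reads

$$a(t)=e^{-i\omega_0t}\Big[u(t)a-i\sum_kg_ke^{-ix_kt}A_t(x_k)b_k\Big],\qquad A_t(x)=\int_0^tdt'\,u(t')e^{ixt'},\tag{8}$$

$$K_S(t)=[\omega_0+w(t)]\,a^\dagger a,\qquad w=-\Im(\dot u/u).\tag{9}$$

The denominator in (7) has positive real part for $\Im z>0$. We require that it have no real zeros either, which excludes bound states, and we check this in every application. Then $|\hat u|\le C/(1+|z|)$, so $u,\dot u\in L^2$ and $u(t)\to0$. Fourier inversion, together with $u(0)=1$ and $\dot u(0)=0$, gives

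$$u=\mathcal K_\varrho,\qquad \varrho=\frac{\Re\hat u}{\pi}=J|\hat u|^2,\qquad \int\varrho\,dx=1,\qquad\int x\varrho\,dx=0.\tag{10}$$

Let $n_{\rm in}$ be the initial occupation. From (8) and $[a(t),a^\dagger(t)]=1$,

$$n(t)=n_{\rm in}+\int dx\,J\,(N-n_{\rm in})|A_t|^2.\tag{11}$$

Since $A_t\to\hat u$ in $L^2$, we recover the steady state of Ref. [13],

$$n_\infty=\int dx\,\varrho N=N_0+\int dx\,\varrho\,(f+\beta cx).\tag{12}$$

Differentiating (11) gives

$$\dot n=2\Re(u^*X),\qquad X=\mathcal K_{J(N-n_{\rm in})}*u\in L^2.\tag{13}$$

The difficulty in computing the heat is that $w$ can be arbitrarily large where $u$ is small. The factor $u^*$ in (13) cancels this singularity. To use the cancellation, we introduce the real-bilinear form

$$B_u[F,X]=-2\int_0^\infty dt\,\Im(F/u)\,\Re(u^*X),\tag{14}$$

with the integrand set to zero where $u=0$. The integrand depends on $u$ only through its phase and is bounded by $|F||X|$. Hence:

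- **(B1)** $|B_u[F,X]|\le2\|F\|\|X\|$.
- **(B2)** Adding an imaginary multiple of $u$ to $X$ leaves $B_u[F,X]$ unchanged.
- **(B3)** Suppose $F_k\to F$ and $X_k\to X$ in $L^2$, and $u_k\to u$ pointwise with $u\ne0$ almost everywhere. Then $B_{u_k}[F_k,X_k]\to B_u[F,X]$, by (B1) and dominated convergence.

The heat $Q=\omega_0(n_\infty-n_{\rm in})+B_u[\dot u,X]$ is thus an absolutely convergent integral. This remains true when $u$ has isolated zeros, at which the master equation is singular.

By (7),

$$X=X_0-(n_\infty-n_{\rm in})\dot u,\qquad X_0=\mathcal K_{Jf}*u+(n_\infty-N_0)\dot u.\tag{15}$$

We obtain the exact relation

$$Q=\bar\omega\,(n_\infty-n_{\rm in})-D,\tag{16}$$

where, with $P=|u|^2$,

$$\bar\omega=\omega_0-B_u[\dot u,\dot u]=\omega_0-\int_0^\infty dt\,w\dot P,\qquad D=-B_u[\dot u,X_0].\tag{17}$$

A contact is therefore described by its final occupation $n_\infty$, a mean frequency $\bar\omega$, and a loss $D$. The loss is the heat released when the oscillator starts with its final occupation.

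### C. Otto cycle

The oscillator alternates between a cold contact with parameters $(\omega_1,T_1,J_1)$ and a hot contact with $(\omega_2,T_2,J_2)$, where $\omega_1<\omega_2$. Between contacts it is isolated, and its frequency is changed at constant occupation. The cycle is an engine if the hot heat $Q_H$ and the work output $W$ are positive. Its efficiency is then $\eta=W/Q_H$.

#### 1. Standard cycle

In the Born-Markov approximation the occupations are $n_i^{\rm M}=(e^{\beta_i\omega_i}-1)^{-1}$, and [16]

$$W^{\rm M}=(\omega_2-\omega_1)(n_2^{\rm M}-n_1^{\rm M}),\qquad \eta^{\rm M}=1-\frac{\omega_1}{\omega_2}.\tag{18}$$

The engine stalls at $\omega_1=\omega_1^{\rm C}\equiv\omega_2T_1/T_2$, where $\eta^{\rm M}$ reaches $\eta_{\rm C}=1-T_1/T_2$.

#### 2. Non-Markovian cycle

As in Ref. [12], all four strokes contribute to $W$. The final renormalized frequencies cancel in their sum, leaving $W=Q_H+Q_C$. With $n_i$ the final occupation of contact $i$, Eq. (16) gives

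$$Q_H=\bar\omega_2(n_2-n_1)-D_2,\qquad Q_C=-\bar\omega_1(n_2-n_1)-D_1.\tag{19}$$

The entropy production per cycle is

$$\Sigma=-\beta_2Q_H-\beta_1Q_C=(\beta_1\bar\omega_1-\beta_2\bar\omega_2)(n_2-n_1)+\beta_1D_1+\beta_2D_2,\tag{20}$$

and

$$W=\eta_{\rm C}Q_H-T_1\Sigma.\tag{21}$$

An engine surpasses the Carnot efficiency exactly when $\Sigma<0$.

## III. Analytical results

### A. Lorentzian baths at arbitrary coupling

Following Ref. [12], let both baths have the spectral density

$$J_L(\omega)=\frac{g^2}{\pi}\frac{\lambda}{(\omega-\omega_c)^2+\lambda^2},\qquad g^2=\frac{\gamma_0\lambda}2,\tag{22}$$

for $\omega\ge\omega_m$. Below this cutoff, $J=J_L(\omega_m)\,\omega/\omega_m$ down to $\omega=0$. The detunings are $\Delta_i=\omega_i-\omega_c$.

The *narrow-band limit* is $\omega_c\to\infty$ at fixed $g$, $\lambda$, $\Delta_i$ and $\omega_m/\omega_c\in(0,1)$, with $\beta_i\omega_i$ confined to a compact subset of $(0,\infty)$. It idealizes the parameters of Ref. [12], where typically $\omega_c\approx15$, $T_i=15$–$20$, $|\Delta_i|\approx1$ and $\lambda=0.2$. The ratios $g/\lambda$ and $g/\Delta_i$ are arbitrary.

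Appendix A shows that in this limit $u$ tends to the solution of

$$\ddot u+\zeta\dot u+g^2u=0,\qquad \zeta=\lambda-i\Delta,\qquad u(0)=1,\quad\dot u(0)=0,\tag{23}$$

and that, uniformly in the temperature,

$$\bar\omega=\omega_0+s(\Delta)+o(1),\qquad n_\infty=N_0+O(\omega_c^{-2}),\qquad D=\beta c\,[\nu(\Delta)+o(1)].\tag{24}$$

The coefficients are evaluated on the solution of (23):

$$s=-\int_0^\infty dt\,w\dot P,\qquad \nu=2\lambda\int_0^\infty dt\,w^2P-\Delta\,s.\tag{25}$$

For $\Delta=0$ the solution is real and $s=\nu=0$. For $\Delta\ne0$ the signs of $s$ and $\nu$ are not evident, since $\dot P$ changes sign whenever excitations flow back from the bath. We now rewrite both as averages over a positive measure.

Define $R=P(1+2w/\Delta)$. Since $wP=-\Im(u^*\dot u)$, Eq. (23) gives $\frac{d}{dt}(wP)=-\lambda wP-\Delta\dot P/2$. Equivalently,

$$\dot R=-\lambda(R-P),\qquad R(0)=1.\tag{26}$$

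Let $\delta=p+iq=\sqrt{\zeta^2-4g^2}$. Then $pq=-\lambda\Delta\ne0$, and we choose $p>0$. The solution of (23) is

$$u=e^{-\zeta t/2}\Big[\cosh\frac{\delta t}2+\frac\zeta\delta\sinh\frac{\delta t}2\Big],\qquad \dot u=-\frac{2g^2}{\delta}e^{-\zeta t/2}\sinh\frac{\delta t}2.$$

Inserting it into $R-P=-(2/\Delta)\Im(u^*\dot u)$ yields

$$R-P=\frac{2g^2e^{-\lambda t}}{|\delta|^2}\Big[\cosh pt-\cos qt+\lambda\Big(\frac{\sinh pt}p-\frac{\sin qt}q\Big)\Big]>0\qquad(t>0).\tag{27}$$

Thus $u$ never vanishes, and $R$ decreases from 1 to 0 even when $P$ oscillates. So $-dR$ is a probability measure, whose average we denote by $\langle\cdot\rangle_R$.

Put $\ell=\ln(R/P)$, which is positive for $t>0$. Then $w=\frac\Delta2(e^\ell-1)$. Integrating by parts and using $\int_1^0\ln R\,dR=1$, we find

$$s=-\frac\Delta2\Big[\int R\,d\ln P+1\Big]=\frac\Delta2\int(\ln P-\ln R)\,dR=\frac\Delta2\langle\ell\rangle_R.\tag{28}$$

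The boundary term $R\ln P$ vanishes at infinity, because $R$ decays exponentially and $P$ is asymptotic to a single exponential.

Next, (26) gives $2\lambda wP\,dt=-\Delta\,dR$. Therefore

$$\nu=\frac{\Delta^2}2\big\langle e^\ell-1-\ell\big\rangle_R\ \ge\ \frac{\Delta^2}4\langle\ell^2\rangle_R\ \ge\ s^2.\tag{29}$$

Equation (28) fixes the sign of the frequency shift. Equation (29) says that a shift always comes with a loss.

**Result 1.** *Fix any $g,\lambda>0$ and $\Delta_1<\Delta_2$, and take the narrow-band limit.*

*(a) If $\beta_1\omega_1>\beta_2\omega_2$ are held fixed, then $W/W^{\rm M}$ and $\eta/\eta^{\rm M}$ both converge to*

$$\mathcal E=1+\frac{s(\Delta_2)-s(\Delta_1)}{\Delta_2-\Delta_1},\tag{30}$$

*and $\mathcal E>1$ whenever $\omega_1\le\omega_c\le\omega_2$.*

*(b) For all sufficiently large $\omega_c$, $\Sigma>0$ at all the temperatures admitted in the limit. The Carnot bound holds.*

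For (a), insert (24) into (19). The losses tend to zero, $n_2-n_1\to n_2^{\rm M}-n_1^{\rm M}>0$, and $\bar\omega_2/\omega_2\to1$. This gives (30). By (28), $s(\Delta)$ has the sign of $\Delta$, so $\mathcal E>1$ when $\Delta_1\le0\le\Delta_2$.

For (b), put $\xi=\beta_1\omega_1-\beta_2\omega_2$ and $e_i=\beta_is(\Delta_i)$. By the mean value theorem, $n_2^{\rm M}-n_1^{\rm M}=\tilde c\,\xi$ with $\tilde c$ between $c_1$ and $c_2$. Then

$$\Sigma=[\xi+e_1-e_2+o(\omega_c^{-1})]\,[\tilde c\,\xi+O(\omega_c^{-2})]+\sum_i\beta_i^2c_i[\nu(\Delta_i)+o(1)].$$

Suppose $\Sigma\le0$ along a sequence with $\omega_c\to\infty$. Then $\xi=O(\omega_c^{-1})$, since otherwise $\tilde c\,\xi^2$ would dominate along a subsequence. Hence $c_i/\tilde c\to1$, and (29) gives

$$\frac\Sigma{\tilde c}\ge\xi^2+\xi(e_1-e_2)+e_1^2+e_2^2-o(\omega_c^{-2})\ge\frac{e_1^2+e_2^2}2-o(\omega_c^{-2}).\tag{31}$$

At least one detuning is nonzero, so $e_1^2+e_2^2\ge C^{-1}\omega_c^{-2}$. This is a contradiction, and (b) follows.

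Appendix B evaluates $s$ as a convergent series. For a sharp peak, $\lambda\to0$ at fixed $g$, the series sums to

$$s=\Delta\Big[\ln(1+r_0)+\frac{r_0^2}{1+r_0}\Big],\qquad r_0=\frac{\Omega-|\Delta|}{\Omega+|\Delta|},\qquad\Omega=\sqrt{\Delta^2+4g^2}.\tag{32}$$

For a sharp peak inside the working interval, $\mathcal E$ therefore increases with $g$ from 1 to $\frac32+\ln2\approx2.19$. The weak-coupling estimate of Ref. [12] uses $w(\infty)$ in place of $s$. Since $|w(\infty)|=(\Omega-|\Delta|)/2$ grows without bound, that estimate does not capture the saturation.

### B. Maximal efficiency at weak coupling

In the narrow-band limit the oscillator probes only the slope of the Planck distribution. We now keep the full distribution and take $J_i=\epsilon j_i$, with arbitrary regular $j_i$ and $\epsilon\to0$.

For a contact with $j(\omega_0)>0$, Appendix C proves

$$\bar\omega=\omega_0+O(\epsilon),\qquad n_\infty=N(\bar\omega)+\epsilon m+o(\epsilon),\qquad D=\epsilon^2\kappa+o(\epsilon^2),\tag{33}$$

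where

$$m=\mathrm{p.v.}\!\int dx\,\frac{jf}{x^2},\qquad \kappa=-2\int_0^\infty dt\,\Big[\mathrm{p.v.}\!\int dx\,j\,\frac{\cos xt}x\Big]\Big[\int dx\,jf\,\frac{\sin xt}x\Big].\tag{34}$$

The coefficients are continuous in $\omega_0$, and the errors are uniform on compact sets where $j>0$.

Fix $T_1<T_2$ and $\omega_2$ with $j_2(\omega_2)>0$. Let $I\subset(0,\omega_2)$ be a compact interval on which $j_1>0$, with $\omega_1^{\rm C}$ in its interior. Denote by $\eta_{\max}$ the supremum of $\eta$ over all $\omega_1\in I$ for which the cycle is an engine. At $\omega_1=\omega_1^{\rm C}$ both contacts have the same $c$, and there we define

$$M=m_2-m_1,\qquad\Lambda=\beta_1\kappa_1+\beta_2\kappa_2.\tag{35}$$

**Result 2.** *If $\Lambda>0$, then*

$$\eta_{\max}=\eta_{\rm C}+\epsilon\,\frac{T_1}{c\,\omega_2}\Big(M-2\sqrt{c\Lambda}\Big)+o(\epsilon).\tag{36}$$

*If $\Lambda<0$, then $\eta_{\max}=\infty$ for every sufficiently small $\epsilon>0$.*

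Apart from the borderline cases $\Lambda=0$ and $M=2\sqrt{c\Lambda}$, the Carnot efficiency is thus surpassed at weak coupling if and only if $\Lambda<0$ or $M>2\sqrt{c\Lambda}$.

To prove this, write $n_2-n_1=\epsilon y$. By (12), $y$ is continuous in $\omega_1$. As $\epsilon\to0$ it tends to $-\infty$ at the left end of $I$ and to $+\infty$ at the right end. So for small $\epsilon$ its range covers any given bounded interval.

Equation (33) and the mean value theorem give

$$\tilde c\,(\beta_1\bar\omega_1-\beta_2\bar\omega_2)=\epsilon\,[y-m_2+m_1+o(1)],$$

with $\tilde c$ between two positive constants. Equations (19) and (20) become

$$\frac{\Sigma}{\epsilon^2}=\frac{y\,[y-m_2+m_1+o(1)]}{\tilde c}+\beta_1\kappa_1+\beta_2\kappa_2+o(1),\qquad \frac{Q_H}\epsilon=\bar\omega_2(y-y_0).\tag{37}$$

Here $y_0=D_2/(\epsilon\bar\omega_2)=O(\epsilon)$ does not depend on $\omega_1$. Whenever $y$ stays bounded, $\omega_1\to\omega_1^{\rm C}$, and the coefficients in (37) tend to $c$, $M$ and $\Lambda$.

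Let $\Lambda>0$, and take any sequence of engines with $\epsilon\to0$. Since $y>y_0$, we may pass to a subsequence with $y\to y_*\in[0,\infty]$. If $y_*$ is $0$ or $\infty$, Eqs. (21) and (37) give $(\eta-\eta_{\rm C})/\epsilon\to-\infty$. Otherwise,

$$\frac{\eta-\eta_{\rm C}}\epsilon\to\frac{T_1}{c\,\omega_2}\Big(M-y_*-\frac{c\Lambda}{y_*}\Big).\tag{38}$$

The right side is largest at $y_*=\sqrt{c\Lambda}$. This value of $y$ is attained, and the corresponding cycle is an engine for small $\epsilon$. This proves (36).

Let $\Lambda<0$. By (37) there is a $y_1>0$ such that $\Sigma\le\epsilon^2\Lambda/2$ for $|y|\le y_1$ and all small $\epsilon$. Fix such an $\epsilon$ and let $y\downarrow y_0$. Then $Q_H\downarrow0$, while (21) gives $W\ge T_1\epsilon^2|\Lambda|/2$. Hence $\eta\to\infty$, which completes the proof. At $y=y_0$ the cycle converts heat from the cold bath alone into work.

All the alternatives occur for identical baths. Let $j$ be a sum of Lorentzians of width $\lambda$ and areas $p_k$, with a fixed low-frequency cutoff. Let the peaks lie at $\omega_0+x_k>\omega_m$, with $x_k+x_l\ne0$ for all $k,l$. Appendix D shows that, as $\lambda\to0$,

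$$m\to\sum_kp_k\frac{f(x_k)}{x_k^2},\qquad\kappa\to\sum_{k,l}p_kp_l\,\Gamma(x_k,x_l),\tag{39}$$

$$\Gamma(x,x')=-\frac1{2xx'}\Big[\frac{f(x)+f(x')}{x+x'}+\frac{f(x)-f(x')}{x-x'}\Big],\tag{40}$$

where the last quotient means $f'(x)$ for $x'=x$. In the following examples we first fix the temperatures and peak positions, then take $\lambda$ small, and finally take $\epsilon$ small.

*One peak.* For a peak of unit area with $\omega_1^{\rm C}<\omega_c<\omega_2$, each contact has

$$m=\frac{N(\omega_c)-N_0}{\Delta^2},\qquad\kappa=\frac1{2\Delta^2}\Big[\frac{N(\omega_c)-N_0}\Delta-N'(\omega_c)\Big].\tag{41}$$

Both $M$ and $\Lambda$ are positive. Now scale the two temperatures at fixed ratio.

At high temperature, $N\simeq T/\omega$ gives $4c\beta_i\kappa_i\simeq2m_i^2(1+\omega_c/\omega_i)$. Then $4c\Lambda>2(m_1^2+m_2^2)\ge M^2$, and the Carnot bound holds.

At low temperature, the occupation of the hot peak dominates:

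$$M\simeq\frac{e^{-\beta_2\omega_c}}{\Delta_2^2},\qquad\Lambda\simeq\frac{\beta_2^2e^{-\beta_2\omega_c}}{2\Delta_2^2},\qquad c\simeq e^{-\beta_2\omega_2},\qquad\frac{M^2}{4c\Lambda}\simeq\frac{e^{\beta_2\Delta_2}}{2(\beta_2\Delta_2)^2}\to\infty.\tag{42}$$

So the configuration of Ref. [12] itself, two identical Lorentzian baths peaked inside the working interval, surpasses the Carnot efficiency when the peak is sharp and the temperatures are low. It does so at arbitrarily weak coupling.

*Two peaks.* Take any $T_1<T_2$, and place two peaks at $\omega_2+x$ and $\omega_2-x-h$, both above $\omega_1^{\rm C}$, with $x,h>0$. Strict convexity of $N$ gives $f(x)+f(-x)>0$. For the hot contact,

$$\Gamma(x,-x-h)\simeq-\frac{f(x)+f(-x)}{2x^2h}\to-\infty\qquad(h\downarrow0).$$

All other terms of $\Lambda$ stay bounded. Hence $\Lambda<0$ for small $h$, and the efficiency is unbounded.

### C. Arbitrary work output beyond the Carnot efficiency

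The violations of Sec. III B come with a work output that vanishes as $\epsilon\to0$. At finite coupling there is no such restriction. Consider the Ohmic densities

$$J_i(\omega)=\alpha_i\,\omega\Big(1-\frac\omega{2\omega_i}\Big),\qquad0\le\omega\le2\omega_i,\qquad0<\alpha_i<1,\tag{43}$$

which vanish elsewhere. The value $\alpha=1$ is the bound-state threshold. The growth of the occupation near such a threshold is the effect exploited in Ref. [8]. The additional feature of (43) is that $J$ is even in $x$.

There are no bound states. Inside the band, the denominator of (7) has real part $\pi J>0$. For $\omega\le0$ it equals

$$-i\Big[x+\int d\omega'\frac{J(\omega')}{\omega'-\omega}\Big].$$

Since $\int d\omega\,J/\omega=\alpha\omega_0$, the bracket is at most $-(1-\alpha)\omega_0$, with equality at $\omega=0$. The range $\omega\ge2\omega_0$ follows by symmetry.

Because $J$ is even in $x$, both $\mathcal K_J$ and $u$ are real. The zeros of $u$ are isolated, since $u$ is analytic by (10). At all other times $w=0$. Hence $\bar\omega=\omega_0$ and $D=0$ exactly, and

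$$W=(\omega_2-\omega_1)(n_2-n_1),\qquad \eta=1-\frac{\omega_1}{\omega_2}.\tag{44}$$

Letting $\omega\uparrow0$ in $\hat u=\hat{\mathcal K}_\varrho$ gives $\int d\omega\,\varrho/\omega=1/[(1-\alpha)\omega_0]$. With $T/\omega-\frac12<N<T/\omega$, Eq. (12) implies

$$\frac{T_i}{(1-\alpha_i)\omega_i}-\frac12<n_i<\frac{T_i}{(1-\alpha_i)\omega_i}.\tag{45}$$

Each $n_i$ is continuous in $\alpha_i$ and diverges as $\alpha_i\to1$. So $n_2-n_1$ takes every real value, while $\omega_1/\omega_2$ can be chosen freely. We have proved the following.

**Result 3.** *For any bath temperatures, including equal ones, the densities (43) realize every pair $(W,\eta)$ with $W>0$ and $0<\eta<1$.*

For example, take $T_1=T_2=T$, $\omega_1=T$, $\omega_2=2T$, $\alpha_1=\frac12$ and $\alpha_2=\frac9{10}$. Then $\eta=\frac12$ and $W>\frac52T$, although $\eta_{\rm C}=0$.

### D. Energy balance

Results 2 and 3 concern the quantities defined in (1). To compare them with the work received by an external agent, we compute the interaction energy. The Heisenberg equation gives $\langle H_I\rangle_t=2\Re\langle a^\dagger(i\dot a-\omega_0a)\rangle$. By (8),

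$$\langle H_I\rangle_t=2n_{\rm in}\Re(iu^*\dot u)+2\int dx\,JN\big[x|A_t|^2+\Re(iue^{ixt}A_t^*)\big]\ \longrightarrow\ V=2\int dx\,\varrho\,xf<0.\tag{46}$$

Switching the coupling on is free, while switching it off costs $|V|$. The agent therefore receives

$$W^{\rm ext}=(\omega_2-\omega_1)(n_2-n_1)-|V_1|-|V_2|.\tag{47}$$

In each contact the bath loses the energy $Q^E=\omega_0(n_\infty-n_{\rm in})-|V|$. For a product initial state with a Gibbs bath, the entropy change of the system is at least $\beta Q^E$ [1]. Summing over the cycle shows that $W^{\rm ext}$ and $Q^E$ obey the Carnot bound.

For the baths (43), $W-W^{\rm ext}=|V_1|+|V_2|$, although $K_S$ equals the bare Hamiltonian. Reference [12] suggested that the renormalized frequency accounts for the switching of the coupling. This example shows that it does not do so in general.

## IV. Conclusions

We have reduced the non-Markovian Otto cycle to three numbers per bath. For narrow-band Lorentzian baths, the enhancement observed in Ref. [12] holds at every coupling strength, and the accompanying loss is large enough to preserve the Carnot bound.

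Once the curvature of the Planck distribution matters, this protection can fail. Result 2 gives the maximal efficiency at weak coupling, and Result 3 shows that at finite coupling any efficiency below one is compatible with any work output. Minimal-dissipation heat therefore does not satisfy a general Clausius inequality at the bath temperatures, even over closed cycles with complete relaxation. This is compatible with the formulation of Ref. [13], which uses a renormalized temperature.

Some questions remain. Result 1 is asymptotic and gives no explicit threshold for $\omega_c$. We have not shown that $\frac32+\ln2$ bounds the enhancement at finite spectral width. The two borderline cases of Result 2 require higher orders, and cycles of finite duration have not been treated.

## Appendix A: Narrow-band limit

Extend $J_L$ to the whole real axis. The difference $J-J_L$ has $L^1$ norm $O(\omega_c^{-1})$ and a bounded Lipschitz constant. Since $\mathcal K_{J_L}=g^2e^{-\zeta t}$, Eq. (6) shows that $\hat{\mathcal K}_J\to g^2/(\zeta-iz)$ uniformly.

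The function $-iz+g^2/(\zeta-iz)$ has positive real part in the closed upper half-plane, and its modulus grows like $|z|$. For large $\omega_c$ there are thus no bound states, $|\hat u|\le C/(1+|z|)$, and $\hat u\to\hat u_L$ uniformly. Here $u_L$ is the solution of (23).

The transform of $\dot u$ is $-\hat{\mathcal K}_J\hat u$. By Plancherel's theorem, $u\to u_L$ and $\dot u\to\dot u_L$ in $L^2$, and hence $u\to u_L$ pointwise. The zeros of $u_L$ are isolated, so (B3) gives the first relation of (24).

Next, we have

$$J|f|\le C\beta|x|J_L,\qquad J|f+\beta cx|\le C\beta^2x^2J_L.\tag{A1}$$

For $\omega\ge\omega_m$ these bounds follow from Taylor's theorem, because $|N'|\le C\beta$ and $N''\le C\beta^2$ there. For $0<\omega<\omega_m$ they follow from $J\le CJ_L\,\omega/\omega_m$ and $N\le1/(\beta\omega)$, since $\beta|x|$ and $\beta\omega_m$ lie between positive constants.

The second bound, inserted into (12), gives $n_\infty-N_0=O(\beta^2)$. This is the second relation of (24).

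The first bound provides the square-integrable majorant $C|x|J_L$. Hence $Jf/(\beta c)\to-xJ_L$ in $L^2$. Now $\mathcal K_{xJ_L}=i\dot{\mathcal K}_{J_L}=-i\zeta\mathcal K_{J_L}$, so (15) yields

$$\frac{X_0}{\beta c}\to-(\Delta+i\lambda)\,\dot u_L\quad\text{in }L^2.\tag{A2}$$

Finally, $2\Re[(\Delta+i\lambda)u_L^*\dot u_L]=\Delta\dot P+2\lambda wP$. Property (B3) then gives the third relation of (24). The argument applies along every admissible sequence of temperatures, so the convergence is uniform.

## Appendix B: Frequency shift for the Lorentzian

Complex conjugation of (23) shows that $s$ is odd in $\Delta$, so let $\Delta>0$. From (25), $s=\Im\int dt\,u^*\dot u^2/u$.

Both $u$ and $\dot u$ solve the differential equation (23), and their Wronskian gives $\dot u^2-u\ddot u=g^2e^{-\zeta t}$. Since $\int dt\,u^*\ddot u=-\|\dot u\|^2$ is real,

$$s=g^2\,\Im\int_0^\infty dt\,e^{-\zeta t}\,\frac{u^*}u.$$

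Write

$$u=e^{(\delta-\zeta)t/2}\,\frac{1-re^{-\delta t}}{1-r},\qquad r=\frac{\zeta-\delta}{\zeta+\delta}.$$

We have $|r|<1$, because $\Re(\zeta^*\delta)=\lambda p+\lambda\Delta^2/p>0$. Expanding $1/u$ in a geometric series gives

$$s=g^2\,\Im\Big\{\frac{1-r}{1-r^*}\sum_{k=0}^\infty r^k\Big[\frac1{\lambda+iq+k\delta}-\frac{r^*}{\lambda+p+k\delta}\Big]\Big\}.$$

As $\lambda\to0$ we have $q\to-\Omega$, $p=\lambda\Delta/|q|\to0$ and $r\to-r_0$. Apart from the second term at $k=0$, the series converges uniformly. It contributes

$$\frac{g^2}\Omega\Big(\frac1{r_0}-r_0\Big)\ln(1+r_0)=\Delta\ln(1+r_0).$$

For the remaining term we use $\Im r/(\lambda+p)=2(|q|-\Delta)/|\zeta+\delta|^2$. Its contribution is

$$g^2\,\frac{1-|r|^2}{|1-r|^2}\,\frac{\Im r}{\lambda+p}\ \to\ g^2\,\frac\Delta\Omega\,\frac{2r_0}{\Omega+\Delta}=\frac{\Delta\,r_0^2}{1+r_0}.$$

Adding the two contributions gives (32).

## Appendix C: Weak-coupling expansion

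A contact lasts infinitely long, so perturbation theory at fixed time is not sufficient. We work in $L^2$ instead. For small $\epsilon$ and real $x$,

$$|\hat u(x)|\le\frac C{|x|+\epsilon}.\tag{C1}$$

For $|x|\ge2\epsilon\sup|\hat{\mathcal K}_j|$, this is the triangle inequality applied to the denominator in (7). For smaller $|x|$, the real part of the denominator is at least $\epsilon\pi j(\omega_0)/2$.

Consequently there are no bound states, $\|\dot u\|=O(\epsilon^{1/2})$, and $x\hat u\to i$ boundedly for $x\ne0$. Also $u\to1$ pointwise, since $|\dot u|\le\epsilon t\|j\|_1$.

Let $\sigma=\Im\hat{\mathcal K}_j(0)=-\mathrm{p.v.}\int dx\,j/x$. Dominated convergence in (12) gives

$$\frac{n_\infty-N_0}\epsilon\to\int dx\,j\,\frac{f+\beta cx}{x^2}=m-\beta c\,\sigma.\tag{C2}$$

To treat $\bar\omega$ and $D$, we subtract the slowly decaying parts:

$$F=\dot u+\epsilon\hat{\mathcal K}_j(0)\,u,\qquad Y=\mathcal K_{jf}*u-\hat{\mathcal K}_{jf}(0)\,u.$$

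Put $\phi=[j-j(\omega_0)]/x$ and $\psi=jf/x$. Both are bounded by $C/(1+|x|)$. Partial fractions in (5) give

$$\hat{\mathcal K}_j(x)-\hat{\mathcal K}_j(0)=x\hat{\mathcal K}_\phi(x),\qquad \hat{\mathcal K}_{jf}(x)-\hat{\mathcal K}_{jf}(0)=x\hat{\mathcal K}_\psi(x).$$

Hence $\hat F=-\epsilon\,x\hat u\,\hat{\mathcal K}_\phi$ and $\hat Y=x\hat u\,\hat{\mathcal K}_\psi$, so that

$$F/\epsilon\to-i\mathcal K_\phi,\qquad Y\to i\mathcal K_\psi\qquad\text{in }L^2.\tag{C3}$$

By the definition of $F$,

$$B_u[\dot u,X]=B_u[F,X]+\epsilon\sigma\int_0^\infty dt\,2\Re(u^*X).\tag{C4}$$

For $X=\dot u$ the last integral is $-1$. Property (B1) then gives $\bar\omega=\omega_0+\epsilon\sigma+O(\epsilon^{3/2})$. Together with (C2), this proves the first two relations of (33).

For $X=X_0$ the last integral vanishes, by (13) with $n_{\rm in}=n_\infty$. Moreover, $\hat{\mathcal K}_{jf}(0)$ is imaginary, because $f$ vanishes at $x=0$. Using (15) and (B2),

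$$D=-\epsilon B_u[F,Y]-(n_\infty-N_0)B_u[F,\dot u].\tag{C5}$$

The second term is $O(\epsilon^{5/2})$. Applying (B3) to the first, with limit $u=1$, gives

$$\frac D{\epsilon^2}\to2\int_0^\infty dt\,\Re\mathcal K_\phi\,\Im\mathcal K_\psi=\kappa.\tag{C6}$$

This agrees with (34), because the odd function $j(\omega_0)/x$ does not contribute to $\Re\mathcal K_\phi$.

All these bounds are uniform for $\omega_0$ in a compact set on which $j>0$. By dominated convergence, $\phi$ and $\psi$ depend continuously on $\omega_0$ in $L^2$. The integral (C2) and $\sigma$ are continuous as well. The same limits therefore hold when $\omega_0$ varies along a convergent sequence, which proves the stated continuity and uniformity.

## Appendix D: Sharp peaks

Choose a smooth function $\chi$, independent of $\lambda$, that equals one near each $x_k$. Take its support so close to these points that $|x+x'|$ is bounded away from zero on it.

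The remainder $(1-\chi)j$ has integral, supremum and Lipschitz constant $O(\lambda)$. Its contributions to $m$, $\|\phi\|$ and $\|\psi\|$ are therefore $O(\lambda)$. The contributions of $\chi j$ to these two norms are $O(\lambda^{-1/2})$. By (C6) and the Cauchy-Schwarz inequality, replacing $j$ with $\chi j$ changes $\kappa$ by $O(\lambda^{1/2})$.

For $\chi j$, insert a factor $e^{-\tau t}$ into (34) and use

$$2\int_0^\infty dt\,e^{-\tau t}\cos xt\,\sin x't=\frac{x'+x}{(x'+x)^2+\tau^2}+\frac{x'-x}{(x'-x)^2+\tau^2}.$$

After symmetrization in $x$ and $x'$, the second fraction is multiplied by $f(x')-f(x)$. The integrand is then bounded uniformly in $\tau$. Letting $\tau\to0$ gives

$$\kappa=\iint dx\,dx'\,(\chi j)(x)\,(\chi j)(x')\,\Gamma(x,x')+O(\lambda^{1/2}).\tag{D1}$$

The functions $\Gamma$ and $f/x^2$ are continuous on the support of $\chi$, and $\chi j$ converges weakly to $\sum_kp_k\delta(x-x_k)$. This proves (39).
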